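\documentclass[aps,pre,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Boundary temperature of one-dimensional nonlinear atomic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Fermi--Pasta--Ulam $\beta$ chain of $N$ particles with fixed ends is
studied analytically. The boundary temperature $T_b$ is defined as the one
below which the high normal modes keep their energies on the nonlinear time
scale, for all initial conditions. It is proved that for every $N$ the product
$\beta T_b$ coincides, up to a factor of order $\ln^2N$, with the smallest
frequency mismatch of four interacting modes. The law $T_b\sim N^{-2}$ turns
out to be only an upper bound: $\beta T_b\le N^{-2-\delta}$ for any
$\delta<1/20$ and almost all $N$, and $\beta T_b=O(N^{-3})$ for infinitely many
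$N$. At such temperatures nearly all the energy can pass from one pair of modes
to another, and close trajectories can separate. The estimates of $T_b$ persist
under slow Nos\'e--Hoover thermostats.
\end{abstract}

\maketitle

\section{Introduction}

Fermi, Pasta and Ulam (FPU) \cite{FPU} found that a weakly nonlinear chain does
not share its energy among the normal modes. The Kolmogorov--Arnol'd--Moser
theorem explains this for a fixed number of particles. Rink \cite{Rink} proved
that it applies to the $\beta$ chain with fixed ends (see also \cite{HK}), but
without an estimate of the admissible energy in terms of $N$.

Izrailev and Chirikov \cite{IC} estimated the border of regular motion by the
overlap of resonances. For high modes their energy per particle scales as
$N^{-2}$. The same power governs the instability of single-mode motions
\cite{BB,FIK}. Artemov \cite{Artemov} computed the boundary temperature of short
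chains, fitted it by $2.28\,N^{-2.06}$, and found nearby values for chains in
contact with thermostats. Lower borders for long waves were discussed
heuristically in \cite{Shep}. The rigorous results for large $N$ mostly concern
long waves or averages over the Gibbs measure \cite{Survey,BP}. The denominators
of the non-resonant four-wave terms were estimated for random phases in
\cite{WOHP}.

The power $N^{-2}$ comes from the interaction of neighbouring modes. A lattice
also admits Umklapp processes, which have a nontrivial resonance surface in the
infinite chain \cite{Per,GLC}. In the finite chain with fixed ends no exact
four-wave resonance exchanges energy \cite{Rink,HK}; for rings see \cite{BHLO}.
The discrete wave numbers can nevertheless come very close to this surface.

In this paper we show that these near-resonances set the boundary temperature,
if one requires the mode energies to be conserved for all initial conditions.
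We determine this temperature for every $N$ up to a logarithmic factor, and prove
that for almost all $N$ it lies below $N^{-2}$ by a power of $N$. We know of no
earlier result of either kind. No numerical calculations are used.

\section{Hamiltonian chains}
\label{II}

We consider the Hamiltonian
\begin{equation}
H=\sum_{j=1}^N\frac{p_j^2}{2}+\sum_{j=0}^N\Big(\frac{r_j^2}{2}+\frac{\beta r_j^4}{4}\Big),
\qquad r_j=x_{j+1}-x_j,\qquad x_0=x_{N+1}=0,
\end{equation}
where $x_j$ are the displacements, $\beta>0$ and $N\ge4$. Up to the choice of
units this is the model of \cite{Artemov}. Below $c$ and $C$ are positive
constants which may change from line to line. They never depend on $N$, $\beta$
or $T$.

Put $n=N+1$ and $\phi=\pi/2n$. The normal modes, their frequencies and their
energies are given by
\[
x_j=\sqrt{2/n}\sum_{k=1}^NQ_k\sin(2jk\phi),\qquad \omega_k=2\sin k\phi,\qquad
E_k=\tfrac12(\dot Q_k^2+\omega_k^2Q_k^2).
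\]
The temperature is the initial harmonic energy per bond, $T=n^{-1}\sum_kE_k(0)$.
The strength of the nonlinearity is $\eps=\beta T$, and $1/\eps$ is the nonlinear
time scale. We call a mode \emph{high} if $k\ge n/3$, that is, if
$\omega_k\ge1$.

Introduce $z_k=(\omega_kQ_k+i\dot Q_k)/\sqrt{2nT}$, $z_{-k}=\bar z_k$ and
$\omega_{-k}=-\omega_k$. An index $a$ runs over $\pm1,\dots,\pm N$. Then
$E_k=nT|z_k|^2$ and $r_j=\sqrt T\sum_az_a\cos((2j+1)a\phi)$. Hence
\begin{equation}\label{ham}
\frac{H}{nT}=\sum_{k=1}^N|z_k|^2+\frac{\eps}{32}\sum_q\Gamma_qz_q,
\qquad q=(a_1,a_2,a_3,a_4),\qquad z_q=z_{a_1}z_{a_2}z_{a_3}z_{a_4},
\end{equation}
where
\begin{equation}\label{gamma}
\Gamma_q=\frac8n\sum_{j=0}^N\prod_{i=1}^4\cos((2j+1)a_i\phi)
=\sum_{s_2,s_3,s_4=\pm1}D(a_1+s_2a_2+s_3a_3+s_4a_4).
\end{equation}
Here $D(0)=1$, $D(\pm2n)=-1$ (the Umklapp terms), and $D=0$ otherwise. Thus
$\Gamma_q$ is an integer, and $\sum_{a_1}|\Gamma_q|\le8$.

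We call $q$ a \emph{quartet} if $\Gamma_q\ne0$. Its mismatch is
$\Delta_q=\sum_i\omega_{a_i}$. In the variables $v_a=e^{i\omega_at}z_a$ the
equations of motion are
\begin{equation}\label{eom}
\dot v_a=-\frac{i\eps}{8}\,\omega_a\sum_{a_2,a_3,a_4}\Gamma_q\,
e^{-i\Delta_qt}v_{a_2}v_{a_3}v_{a_4},\qquad q=(-a,a_2,a_3,a_4).
\end{equation}
We write $\|v\|$ for the Euclidean norm and $\|v\|_1=\sum_a|v_a|$.

As the criterion of the type of motion we use the largest relative change of the
energies of the high modes,
\begin{equation}
X(T,t)=\sup\ \frac1{nT}\sum_{k\ge n/3}|E_k(s)-E_k(0)|.
\end{equation}
The supremum is over $0\le s\le t$ and over all initial conditions of
temperature $T$. For a fixed small tolerance $\eta$ the boundary temperature is
\begin{equation}
T_b=\inf\{T>0:\ X(T,1/\beta T)\ge\eta\}.
\end{equation}

A quartet is \emph{proper} if it contains a high mode and no two of its indices
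are opposite. Let
\begin{equation}
\Omega_N=\min\{|\Delta_q|:\ q\ \text{is proper}\}.
\end{equation}
By \cite{Rink,HK} the quartic normal form of the chain depends only on the
$E_k$, which means that $\Omega_N>0$. The quartet $(k,k,-k+1,-k-1)$ with
$k=n-2$ has $\Gamma_q=1$ and $\Delta_q=2\omega_k(1-\cos\phi)$. Therefore
\begin{equation}\label{chir}
\Omega_N\le\frac{\pi^2}{2n^2}<\frac5{n^2}.
\end{equation}
This is the scale of \cite{IC,Artemov}. Our results are as follows.

\begin{theorem}\label{t1}
There is an absolute constant $\eta_0>0$ such that for every $N\ge4$:

(a) if $\eps\ge\Omega_N$, then $X(T,1/\eps)\ge\eta_0$;

(b) if $\eps n^2\ln n\le c$, then for all $t\ge0$
\[
X(T,t)\le C\,\frac{\eps\ln n}{\Omega_N}\,(1+\eps t\ln n).
\]
Consequently, for every tolerance $0<\eta\le\eta_0$,
\begin{equation}\label{main}
\frac{c\,\eta\,\Omega_N}{\ln^2n}\le\beta T_b\le\Omega_N .
\end{equation}
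\end{theorem}

\begin{theorem}\label{t2}
(a) For every $0<\delta<1/20$ one has $\Omega_N\le n^{-2-\delta}$ for almost all
$N$, that is, outside a set of density zero.

(b) For infinitely many $N$ one has $\Omega_N\le46\,n^{-3}$.
\end{theorem}

\begin{theorem}\label{t3}
Let $\eps=n^{-2-\delta}$ with $0<\delta<1/20$. There is $\kappa>0$ such that for
almost all $N$ the chain has two solutions of temperature $T$ and a time
$t_*\le C\eps^{-1}\ln n$ with the following properties. Energies are stated up
to a fraction $O(n^{-\kappa})$ of the total.

(i) Initially $\|z-z'\|=O(n^{-\kappa/2})$, and both solutions have all their
energy in the same two modes.

(ii) At time $t_*$ the first solution has all its energy in two other modes.

(iii) The second solution keeps all its energy in the original modes up to time
$t_*$.

For infinitely many $N$ the same holds with any $0<\delta<1$.
\end{theorem}

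The upper bound in (\ref{main}) remains valid for any longer observation time,
including an infinite one. So no condition of the form $\beta T\le cN^{-2}$
guarantees that the mode energies are conserved.

\section{Boundary temperature}
\label{III}

In this section we prove Theorem \ref{t1}. Let $f_a=f_{-a}$ be real weights with
$|f_a|\le1$, vanishing outside the high modes, and let
$F=\sum_{k>0}f_k|z_k|^2$. Symmetrizing (\ref{eom}) gives
\begin{equation}\label{Fdot}
\dot F=\frac{i\eps}{32}\sum_q\Gamma_qh_q\,e^{-i\Delta_qt}v_q,\qquad
h_q=\sum_if_{a_i}\omega_{a_i}.
\end{equation}

\emph{Proof of part (a).} Take a proper quartet $q$ with $|\Delta_q|\le\eps$.
Let $S$ be the set of its modes, let $k\in S$ be high, and put $F=|z_k|^2$.
Choose $z_j(0)=|S|^{-1/2}e^{i\theta_j}$ for $j\in S$, and $z_j(0)=0$ otherwise.
Then $\|v(0)\|_1\le4$, and (\ref{eom}) gives $\|\dot v\|_1\le2\eps\|v\|_1^3$.
So $\|v(t)-v(0)\|_1\le C\eps t$ for $\eps t\le c$. Uniformly in the phases,
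\begin{equation}\label{first}
F(t)-F(0)=\frac{i\eps}{32}\sum_{q'}\Gamma_{q'}h_{q'}z_{q'}(0)
\int_0^te^{-i\Delta_{q'}s}ds+O(\eps^2t^2).
\end{equation}

The first term on the right is a trigonometric polynomial in the $\theta_j$.
Since $q$ has no opposite indices, the harmonic $z_q(0)$ is produced only by the
permutations of $q$, and they all contribute equally. We have $|\Gamma_q|\ge1$,
$|h_q|\ge1$ and $|z_q(0)|\ge1/16$. For $\eps t\le1$ the modulus of the integral
is at least $t/2$. Hence this Fourier coefficient has modulus at least
$\eps t/1024$.

The maximum modulus of a trigonometric polynomial is not smaller than that of
any coefficient. So for suitable phases
$|F(t)-F(0)|\ge\eps t/1024-C\eps^2t^2$. Taking $\eps t$ to be a small absolute
constant proves (a).

Part (b) is harder, because the energy may be concentrated on a few bonds, where
the nonlinearity has strength $\eps n$. We remove this factor $n$ by averaging
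over the time $\tau=n^2$. The tool is a lattice version of Bourgain's $L^4$
estimate \cite{Bourgain}. The use of such estimates in normal form arguments is
due to Bernier, Gr\'ebert and Robert \cite{BGR}. Put
$\omega_q^*=\max_i|\omega_{a_i}|$.

\begin{lemma}\label{l1}
For any interval $J$ of length at most $\pi/n^2$ and any nonnegative vectors
$u^1,\dots,u^4$,
\[
\sum_{q:\ \Gamma_q\ne0,\ \Delta_q\in J}\omega_q^*\,
u^1_{a_1}u^2_{a_2}u^3_{a_3}u^4_{a_4}\le C\prod_i\|u^i\| .
\]
\end{lemma}

\emph{Proof.} For each quartet choose signs with $\sum s_ia_i\in2n\mathbb Z$.
Put $\theta_i=a_i\phi$ if $s_i=1$, and $\theta_i=\pi-a_i\phi$ if $s_i=-1$. Then
$\omega_{a_i}=2\sin\theta_i$ and $\sum\theta_i\in\pi\mathbb Z$. Regard $u^i$ as
a function on the lattice $\phi\mathbb Z/2\pi\mathbb Z$, equal to $u^i_a$ at
$a\phi$ and at $\pi-a\phi$, and zero at multiples of $\pi/2$. This multiplies
its norm by $\sqrt2$. It suffices to bound the sum over all lattice points with
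$\sum\theta_i\in\pi\mathbb Z$ and $2\sum\sin\theta_i\in J$.

Let $\sigma_{ij}=|\sin\frac12(\theta_i+\theta_j)|$. We have
\[
|\sin\theta_1|=|\sin(\theta_2+\theta_3+\theta_4)|
\le\sigma_{23}+\sigma_{24}+\sigma_{34}.
\]
By symmetry we may therefore keep only the terms with
$\omega^*=2|\sin\theta_1|\le6\sigma_{34}$. The terms with $\sigma_{12}=0$ have
$\theta_2=-\theta_1$ and $\theta_3+\theta_4\in\pi\mathbb Z$, and their sum is
bounded directly by the Cauchy--Schwarz inequality.

In the remaining terms $\sigma_{12}\ge1/2n$. Apply the Cauchy--Schwarz
inequality to the factors $u^1u^2$ and $u^3u^4$. It is then enough to show that
$\sum\omega^*\le C$ when either pair of angles is fixed and the other is summed.

Once one pair is fixed, the sum $2\psi$ of the other pair takes two values
modulo $2\pi$. If $\theta$ is one angle of that pair, its contribution to the
mismatch is $4\sin\psi\cos(\theta-\psi)$. So $\cos(\theta-\psi)$ lies in an
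interval of length $\lambda=\pi/(4\sigma n^2)$, where $\sigma=|\sin\psi|$. This
confines $\theta$ to at most two arcs of length $O(\sqrt\lambda)$, which contain
at most $C(1+\sigma^{-1/2})$ lattice points.

If the summed pair is $(\theta_3,\theta_4)$, then $\omega^*\le6\sigma$, and the
sum is bounded. If it is $(\theta_1,\theta_2)$, use
$|\sin\theta_1|\le\sigma+|\sin(\theta_1-\psi)|$. The first term is treated as
before. Comparison with an integral bounds the sum of the second by
$C+2\lambda/\phi$, and $\lambda\le\phi$ because $\sigma\ge1/2n$.
\hfill$\square$

Let $Y$ be the Banach space of vector functions on $[0,\tau]$ of the form
$u(t)=\sum_{\ell\in\mathbb Z}e^{i\pi\ell t/\tau}\hat u_\ell$, with the norm
$\|u\|_Y=\inf\sum_\ell\|\hat u_\ell\|$. Clearly $\|u(t)\|\le\|u\|_Y$. For a
function $m$ of the quartet put
\[
\mathcal T_m(u,v,w)_a=\sum_{a_2,a_3,a_4}m_qe^{-i\Delta_qt}u_{a_2}v_{a_3}w_{a_4},
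\qquad q=(-a,a_2,a_3,a_4).
\]
Let $J_j=[\pi j/\tau,\pi(j+1)/\tau)$. Since $|\Delta_q|\le8$, only cells with
$|j|\le C\tau$ contain mismatches.

\begin{lemma}\label{l2}
Let $u,v,w$ have $Y$-norm at most one.

(i) If $|m_q|\le B_j\omega^*_q$ whenever $\Delta_q\in J_j$, then
$\|\mathcal T_m(u,v,w)\|_Y\le C\sum_jB_j$.

(ii) If $|m_q|\le8\omega_q^*$, then
$\|\int_0^t\mathcal T_m(u,v,w)\,ds\|_Y\le C\tau\ln n$.
\end{lemma}

\emph{Proof.} By linearity we may take each argument to be a single harmonic.
Let $\ell$ be the sum of the three harmonic numbers. The term of a quartet with
$\Delta_q\in J_j$ depends on time as $e^{i\xi t}$, where $|\xi\tau/\pi-p|\le1$
and $p=\ell-j$.

Multiply this function by $\chi(t/\tau)$, where $\chi$ is smooth, equals $1$ on
$[0,1]$ and is supported in $(-1/2,3/2)$. Expand the product in a Fourier series
of period $2\tau$. The coefficient with number $\ell'$ is at most
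$C/(1+(\ell'-p)^2)$, uniformly over the cell. By Lemma \ref{l1} and duality, the
vector with components $\sum_{\Delta_q\in J_j}|m_qu_{a_2}v_{a_3}w_{a_4}|$ has
norm at most $CB_j$. Summation over $\ell'$ and $j$ gives (i).

In (ii) the function $e^{i\xi t}$ is replaced by $(e^{i\xi t}-1)/i\xi$, whose
coefficients are at most
\[
\frac{C\tau}{1+|p|}\Big(\frac1{1+(\ell'-p)^2}+\frac1{1+\ell'^2}\Big).
\]
For $|p|\ge3$ this follows from the previous bound. For $|p|\le2$ the function
is $\tau$ times a function of $t/\tau$ with bounded derivatives. The sum of
$1/(1+|p|)$ over $O(\tau)$ consecutive cells is $O(\ln n)$. \hfill$\square$

\emph{Proof of part (b).} Initially the quartic energy is at most
$\beta(nT)^2$. Since $\eps n\le1$, conservation of $H$ gives $\|z(t)\|\le2$ for
all $t$.

Equation (\ref{eom}) reads $\dot v=-(i\eps/8)\mathcal T_m(v,v,v)$, with
$m_q=-\omega_{a_1}\Gamma_q$. By Lemma \ref{l2}(ii), its integral form is a
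contraction on the ball $\|v\|_Y\le4$ when $\eps\tau\ln n\le c$. Thus the
solution satisfies $\|v\|_Y\le4$ on every time interval of length $\tau$, with
the origin of time placed at the start of that interval.

Suppose that $h_q\ne0$. Then either $q$ is proper, or it consists of an opposite
pair and a pair which is not opposite. In the second case
\[
|\Delta_q|\ge\omega_N-\omega_{N-1}=4\sin\frac{3\phi}2\sin\frac\phi2\ge\frac3{n^2}.
\]
By (\ref{chir}), $|\Delta_q|\ge\Omega_N/2$ in both cases. Put
$m'_q=\Gamma_qh_q/\Delta_q$ if $h_q\ne0$, and $m'_q=0$ otherwise. Define
\[
G=\frac\eps{32}\sum_qm'_qz_q,\qquad W=\mathcal T_{m'}(v,v,v).
\]
Since $|h_q|\le4\omega^*_q$, Lemma \ref{l2}(i) applies with $B_j=C/\Omega_N$ for
$j=-1,0$, and $B_j=C\tau/|j|$ for the other cells. As $\tau\le5/\Omega_N$, we
obtain
\begin{equation}\label{GW}
\|W\|_Y\le C\frac{\ln n}{\Omega_N},\qquad |G|\le C\frac{\eps\ln n}{\Omega_N}.
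\end{equation}

The derivative of $G$ along the harmonic flow cancels (\ref{Fdot}). Hence
\[
\frac d{dt}(F+G)=\frac\eps8\sum_aW_a\dot v_{-a}.
\]
Expand $W$ in harmonics. Multiplication by $e^{i\pi\ell t/\tau}$ preserves the
$Y$-norm, so each harmonic can be absorbed into one argument of $\mathcal T_m$.
By Lemma \ref{l2}(ii) and (\ref{GW}), $F+G$ changes by at most
$C\eps^2\tau\ln^2n/\Omega_N$ on any interval of length at most $\tau$.

Add $t/\tau+1$ such intervals and use $\eps\tau\ln n\le c$. This gives the bound
in (b) for $|F(s)-F(0)|$, $s\le t$. Finally choose $f_k$ to be the sign of
$E_k(s)-E_k(0)$ on the high modes. This proves (b). Together with (a) and
(\ref{chir}) it gives (\ref{main}).

\section{Chains of different length}
\label{IV}

We now prove Theorem \ref{t2}. The quartets $(k,-k,-l,l)$ with $l=n-k$ have zero
mismatch and admit an Umklapp term, but they exchange no energy. We split them
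slightly. Perturbation of vanishing configurations was used by Barber
\cite{Barber} to construct small sums of roots of unity.

Write $\langle x\rangle$ for the distance from $x$ to the nearest integer. Let
$g=\nu+i\mu$ be a Gaussian integer with coprime $\mu,\nu>0$ and
\begin{equation}\label{sector}
|\mu/\nu-1/2|\le c_0,\qquad |g|\le n^{1/4}.
\end{equation}
The small absolute constant $c_0$ is fixed in Sec.~\ref{V}. Put
$\alpha_g=(2/\pi)\arg g$. Let $k$ be the integer nearest to $n\alpha_g$, and let
$l=n-k$, so that $k\approx0.3n$ and $l\approx0.7n$. For large $n$ consider
\begin{equation}\label{qg}
q_g=\big(k+\mu,\ -(k-\mu),\ -(l+\nu),\ l-\nu\big).
\end{equation}

The signed sums of these four modes are obtained by adding $\pm2k$ or $\pm2\mu$
to $\pm2l$ or $\pm2\nu$. Only $\pm(2k+2l)$ belongs to $2n\mathbb Z$. Hence
$\Gamma_{q_g}=-1$, and the quartet is proper. Its mismatch is
\[
\Delta_{q_g}=4(\cos k\phi\,\sin\mu\phi-\sin k\phi\,\sin\nu\phi).
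\]
Use $|\sin y-y|\le|y|^3/6$ and the identity
$\mu\cos k\phi-\nu\sin k\phi=|g|\sin((n\alpha_g-k)\phi)$. This gives
\begin{equation}\label{mis}
\Omega_N\le|\Delta_{q_g}|\le\frac{\pi^2|g|\,\langle n\alpha_g\rangle}{n^2}
+\frac{\pi^3(\mu^3+\nu^3)}{12\,n^3}.
\end{equation}

\emph{Proof of part (b).} Take $g=2+i$. By Dirichlet's theorem,
$\langle n\alpha_g\rangle\le1/n$ for infinitely many $n$. It remains to note that
$\pi^2\sqrt5+3\pi^3/4<46$.

\emph{Proof of part (a).} We need a $g$ for which $\langle n\alpha_g\rangle$ is
much smaller than $1/|g|$. Fix a small $\theta>0$, consider $M<n\le2M$, and put
\[
L=\lfloor M^{1/5-\theta}\rfloor,\qquad K=(LM)^{1/8}\le M^{3/20}.
\]
Let $\mathcal G$ be the set of Gaussian primes with $|g|\le K$ in the sector
(\ref{sector}). By Hecke's theorem \cite{Hecke} the arguments of the Gaussian
primes are equidistributed, so $|\mathcal G|\ge cK^2/\ln K$. In particular
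\begin{equation}\label{rho}
L^{3/2}/|\mathcal G|\le CM^{-5\theta/4}\ln M\to0 .
\end{equation}

We first bound the number of near relations between the angles. Take two
different multisets $\{g_1,\dots,g_4\}$ and $\{g'_1,\dots,g'_4\}$ from
$\mathcal G$, and let $\gamma=\prod_i g_i\bar g'_i$. All elements of $\mathcal G$
lie in the open first octant. Unique factorization therefore excludes
$\bar\gamma=\pm\gamma$, so $\gamma$ lies on neither coordinate axis. Since
$|\gamma|\le K^8$,
\begin{equation}\label{sep}
\Big\langle\sum_i\alpha_{g_i}-\sum_i\alpha_{g'_i}\Big\rangle\ge cK^{-8}.
\end{equation}

Now fix a real $x$ and an integer $1\le d\le2L$. Let $\mathcal A$ be the set of
$g\in\mathcal G$ such that $\langle d\alpha_g-\ell x\rangle\le1/M$ for some
integer $|\ell|\le L$. Modulo one, a sum of four angles from $\mathcal A$ lies
within $4/(Md)$ of one of the $(8L+1)d$ points $(\ell x+j)/d$ with
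$|\ell|\le4L$ and $0\le j<d$. By (\ref{sep}), each of these arcs contains the
sums of at most $1+CK^8/(Md)$ multisets. Hence
\begin{equation}\label{count}
|\mathcal A|^4/24\le(8L+1)(d+CK^8/M)\le CL^2,\qquad |\mathcal A|\le CL^{1/2}.
\end{equation}

Remove from $\mathcal G$ every $g$ with $\langle d\alpha_g\rangle\le1/M$ for some
$1\le d\le2L$. By (\ref{count}) with $x=0$, at most $CL^{3/2}$ elements are
removed. By (\ref{rho}), the number $P$ of remaining elements is at least
$|\mathcal G|/2$ for large $M$. From now on $g$ and $g'$ run over these elements.

Let $V$ be the number of quadruples $(g,\ell,g',\ell')$ with
\[
0<|\ell|,|\ell'|\le L,\qquad
\langle\ell'\alpha_{g'}-\ell\alpha_g\rangle\le1/(4M).
\]
For given $g$ and $\ell'$, the bound (\ref{count}) leaves at most $CL^{1/2}$
choices of $g'$. After that $\ell$ is unique, since otherwise $g$ would have been
removed. Thus $V\le CPL^{3/2}$.

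Selberg's minorant \cite[Chap.~1]{Mont} is a real trigonometric polynomial
$\Psi$ of period one and degree at most $L$. It does not exceed the indicator of
$\langle x\rangle\le1/L$. Its mean is $\hat\Psi(0)=2/L-1/(L+1)\ge1/L$, and all
its coefficients have modulus at most $3/L$. Put
$\Sigma(n)=\sum_g\Psi(n\alpha_g)$.

Call $n$ \emph{bad} if $\langle n\alpha_g\rangle>1/L$ for all $g$. For such $n$
we have $\Sigma(n)\le0$, and so $|\Sigma(n)-P\hat\Psi(0)|\ge P/L$. The weight
\[
w(y)=\frac{\pi^2}4\Big(\frac{\sin(\pi y/4M)}{\pi y/4M}\Big)^2
\]
is at least one for $|y|\le2M$. By Poisson summation, $\sum_nw(n)e^{2\pi inx}$
is $O(M)$, and it vanishes for $\langle x\rangle>1/(4M)$. Expanding the square,
we get
\[
\sum_{n\in\mathbb Z}w(n)\,|\Sigma(n)-P\hat\Psi(0)|^2\le CML^{-2}V .
\]
So the number of bad $n$ in $(M,2M]$ is at most $CMV/P^2\le CML^{3/2}/P$. By
(\ref{rho}) this is $o(M)$.

For every other $n$, inequality (\ref{mis}) gives
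\[
|\Delta_{q_g}|\le Cn^{-2}(K/L+K^3/M)\le Cn^{-2-1/20+7\theta/8}
\]
for some $g$. Since $\theta$ is arbitrarily small, (a) follows on summing over
dyadic ranges of $n$.

\section{Close phase trajectories}
\label{V}

We prove Theorem \ref{t3} with the quartets (\ref{qg}). Let
$S=\{k\pm\mu,\ l\pm\nu\}$. Call a quartet \emph{trivial} if it consists of two
opposite pairs.

\begin{lemma}\label{l3}
Let $c_0$ be small and $n$ large. Suppose that a quartet has three indices in
$\pm S$, is not trivial, and is not a permutation of $\pm q_g$. Then
$|\Delta_q|\ge cn^{-2}$.
\end{lemma}

\emph{Proof.} Put $x=k\phi$, so that $\tan x=\mu/\nu+O(1/n)$. By (\ref{gamma}),
the fourth index is congruent modulo $2n$ to a signed sum of the other three.

Suppose an even number of these three lie near $\pm l$. Up to $O(|g|/n)$, the
fourth frequency then has modulus $2\sin x$ or $2|\sin3x|$. If the number is
odd, the modulus is $2\cos x$ or $2|\cos3x|$. At $\tan x=1/2$, in units of
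$2/\sqrt5$, the possible values are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & modulus of the sum of three frequencies & modulus of the fourth\\ \hline
even & $1,\ 3,\ 5$ & $1,\ 11/5$\\ \hline
odd & $0,\ 2,\ 4,\ 6$ & $2,\ 2/5$\\ \hline
\end{tabular}
\end{center}
Fix $c_0$ so small that unequal entries in a row stay separated. Then
$|\Delta_q|\ge c$ except in the cases $1=1$ and $2=2$. In those cases all four
modes lie within $3|g|$ of $k$ or of $l$, and each of the two groups contains
equally many positive and negative indices.

Suppose first that all four modes lie in one group. Then
$\Delta_q=\omega_{j_1}+\omega_{j_2}-\omega_{j_3}-\omega_{j_4}$. If
$j_1+j_2\ne j_3+j_4$, Taylor's formula gives
$|\Delta_q|\ge c/n-C|g|^2/n^2\ge c/2n$. If the two sums are equal, then
\[
\Delta_q=4\sin\frac{(j_1+j_2)\phi}2
\Big(\cos\frac{(j_1-j_2)\phi}2-\cos\frac{(j_3-j_4)\phi}2\Big).
\]
Its modulus is at least $cn^{-2}$ unless the quartet is trivial.

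Suppose next that the indices are $k+d,\ -(k+d'),\ -(l+e),\ l+e'$. Then
\[
\Delta_q=\frac{2\phi}{|g|}\,\big[\nu(d-d')-\mu(e-e')\big]+O(|g|^2/n^2).
\]
If the integer in brackets is nonzero, then $|\Delta_q|\ge cn^{-5/4}$. If it is
zero, coprimality gives $(d-d',e-e')=j(\mu,\nu)$ for an integer $j$. One of the
two pairs lies in $S$, so $j=0$ or $j=\pm2$.

The case $j=0$ is trivial. For $j=\pm2$, the condition $\Gamma_q\ne0$ requires
$d+d'+e+e'=0$. The pair that lies in $S$ has offsets of zero sum, and hence so
does the other pair. This is $\pm q_g$. \hfill$\square$

Number the modes $k+\mu$, $k-\mu$, $l+\nu$, $l-\nu$ by $1,2,3,4$. For amplitudes
$y_1,\dots,y_4$ put $I_j=|y_j|^2$ and $Z=y_1\bar y_2\bar y_3y_4$. By
(\ref{gamma}), a trivial quartet on $S$ has $\Gamma_q=2$ if it contains two
different modes, and $\Gamma_q=3$ if it contains only one. The trivial quartets
and the permutations of $\pm q_g$ therefore contribute $\eps h$ to (\ref{ham}),
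where
\[
h=\frac34\Big[\Big(\sum_jI_j\Big)^2-\frac14\sum_jI_j^2-2\,\mathrm{Re}\,Z\Big].
\]
In the slow time $s=\eps t$ consider the reduced system
\begin{equation}\label{red}
i\,\frac{dy_j}{ds}=\omega_k\frac{\partial h}{\partial\bar y_j}\quad(j=1,2),\qquad
i\,\frac{dy_j}{ds}=\omega_l\frac{\partial h}{\partial\bar y_j}\quad(j=3,4).
\end{equation}
We find a heteroclinic solution of it. Solutions of this kind are familiar from
resonant models of nonlinear Schr\"odinger equations \cite{CKSTT}; see also
\cite{GPT}.

The system conserves $h$, and
\[
I_1'=-I_2'=\tfrac32\omega_k\,\mathrm{Im}\,Z,\qquad
I_4'=-I_3'=\tfrac32\omega_l\,\mathrm{Im}\,Z .
\]
Put $A=\omega_k/(\omega_k+\omega_l)$ and $B=1-A$. The ansatz
\[
I_1=Au,\qquad I_2=A(1-u),\qquad I_3=B(1-u),\qquad I_4=Bu
\]
is preserved, and it gives $|Z|=ABu(1-u)$. Take the level of $h$ that contains
$u=0$. On this level $\mathrm{Re}\,Z=\frac14(A^2+B^2)u(1-u)$. Choosing
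$\mathrm{Im}\,Z>0$, we obtain
\begin{equation}\label{logi}
\frac{du}{ds}=\Lambda u(1-u),\qquad
\Lambda=\tfrac32(\omega_k+\omega_l)\sqrt{A^2B^2-\tfrac1{16}(A^2+B^2)^2}.
\end{equation}
At $A=1/3$ the square root equals $\sqrt{39}/36$. So such phases exist and
$\Lambda\ge c$, after decreasing $c_0$ if necessary.

It remains to compare (\ref{red}) with the chain. Extend a solution $y$ with
$\sum I_j=1$ by conjugation to negative indices, and by zero outside $\pm S$.
Then $\|y\|_1\le4$ and $\|dy/dt\|_1\le C\eps$. Substitute $y$ into the integral
form of (\ref{eom}). Only a bounded number of terms occur, and the defect has
three sources.
\begin{itemize}
\item The terms covered by Lemma \ref{l3} give $O(\eps n^2(1+s))$ after one
integration by parts.
\item Replacing $e^{\pm i\Delta_{q_g}t}$ by $1$ gives
$O(s^2|\Delta_{q_g}|/\eps)$.
\item Replacing the prefactors $\omega_a$ by $\pm\omega_k$ or $\pm\omega_l$ gives
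$O(s|g|/n)$.
\end{itemize}
On the ball $\|v\|_1\le5$ the right side of (\ref{eom}) has Lipschitz constant
$C\eps$ in the norm $\|\cdot\|_1$. By Gronwall's inequality, the solution with
$v(0)=y(0)$ satisfies
\begin{equation}\label{gron}
\|v-y\|_1\le C\rho\,e^{Cs},\qquad
\rho=\eps n^2+|\Delta_{q_g}|/\eps+|g|/n,
\end{equation}
as long as the bound is smaller than one.

For the lengths found in Sec.~\ref{IV} we have $\rho\le Cn^{-\sigma}$ with some
$\sigma>0$. For almost all $N$, apply the construction there with an exponent
between $\delta$ and $1/20$. For the infinite sequence, use
$|\Delta_{q_g}|\le46n^{-3}$.

Start with $u=n^{-\kappa}$. By (\ref{logi}), $u=1-n^{-\kappa}$ at
$s_*=(2/\Lambda)\ln(n^\kappa-1)$. For small $\kappa$ the error (\ref{gron}) stays
$O(n^{-\kappa})$ up to $t_*=s_*/\eps$. This gives the first solution. For the
second, start with $u=0$ and the same phases of the modes $2$ and $3$. Then the
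$I_j$ are constant in (\ref{red}), and (\ref{gron}) applies again. Theorem
\ref{t3} is proved.

\section{Thermostated chains}
\label{VI}

Following \cite{Artemov}, attach Nos\'e--Hoover thermostats \cite{Hoover} to the
two ends. They add the forces $-\zeta_jp_j$ for $j=1,N$, where
\[
\Theta\,\dot\zeta_j=p_j^2/T_j-1,\qquad\zeta_j(0)=0 .
\]
The quantity $X$ is defined as before. When the thermostats are slow on the
nonlinear time scale, the estimates of the boundary temperature are unchanged.

\begin{theorem}\label{t4}
Let $0<\eta\le\eta_0$, $\eps\le1/n$, $T_1,T_N\ge T/2$ and
$\Theta\ge Cn/(\eta\eps^2)$. If $\eps\ge\Omega_N$, then
$X(T,1/\eps)\ge\eta_0/2$. If $\eps\le c\,\eta\,\Omega_N/\ln^2n$, then
$X(T,1/\eps)\le\eta$.
\end{theorem}

\emph{Proof.} We have $|\dot H|\le2H\max_j|\zeta_j|$. Also
$|\dot\zeta_j|\le Cn/\Theta$ while $H\le4nT$. By continuity, $H\le4nT$ and
$|\zeta_j|\le\zeta_*:=c\eta\eps$ for $t\le1/\eps$. Here $c$ is small when the
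constant in the condition on $\Theta$ is large.

The thermostats add to (\ref{eom}) a linear term with matrix elements of size
$O(\zeta_*/n)$. Its operator norm is at most $C\zeta_*$ in both of our norms. The
error in (\ref{first}) therefore increases by $O(\zeta_*t)$, which proves the
first statement.

The time integral of the new term is Lipschitz with constant $C\zeta_*\|v\|_Y$
and vanishes at $t=0$. Extend it evenly with period $2\tau$. Parseval's identity
and the Cauchy--Schwarz inequality bound its $Y$-norm by
$C\tau\zeta_*\|v\|_Y$. So the contraction argument of Sec.~\ref{III} still bounds
$\|v\|_Y$ by an absolute constant. By (\ref{GW}), the derivative of $F+G$
acquires an extra term of size at most $C\zeta_*(1+\eps\ln n/\Omega_N)$. Over the
time $1/\eps$ it contributes less than $\eta/2$. This proves the second
statement. \hfill$\square$

\section{Conclusion}

We have determined the temperature at which the high modes of the chain can first
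exchange a fixed fraction of the energy on the nonlinear time scale. Up to a
factor of order $\ln^2N$ it equals $\Omega_N/\beta$. It is smaller than
$N^{-2}/\beta$ by a power of $N$ for almost all lengths, and it is
$O(N^{-3}/\beta)$ for infinitely many. In these cases an almost complete transfer
of energy, accompanied by the separation of close trajectories, occurs well below
the border given by the overlap of neighbouring resonances.

The results have definite limits. Our $T_b$ refers to the least stable initial
conditions, whereas the calculations of \cite{Artemov} used random ones. The
separation of trajectories is proved for a finite time and does not establish
positive entropy. Theorem \ref{t4} concerns slow thermostats and says nothing
about the stationary temperature profile.

The true order of $\Omega_N$ remains open. There are about $N^3$ Umklapp
quartets, which suggests $\Omega_N\sim N^{-3}$ for a typical length. When the
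energy is spread over all modes, the coupling of one quartet falls from $\beta T$
to $\beta T/N$. The first resonant quartet would then appear at
$\beta T\sim N\Omega_N\sim N^{-2}$. This last argument is heuristic, but it
offers another possible origin of the exponent measured for random initial
conditions.

\end{document}
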